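\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsbsy}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{{\rm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lap}{\boldsymbol{\Delta}}
\newcommand{\Grad}{\boldsymbol{\nabla}}
\newcommand{\nn}{{\bf n}}

\begin{document}

\begin{center}{\large\sc
Sharp Isoperimetric and Second-Order Sobolev Inequalities\\ on Finsler-Hadamard Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\footnotesize\noindent We prove the Finslerian counterpart of the Cartan-Hadamard conjecture for Berwald spaces of every dimension and for surfaces with vanishing mean covariation. The isoperimetric inequality holds with its Euclidean constant, and the only extremal sets are flat metric balls. On Berwald spaces we deduce sharp Sobolev inequalities of first and second order, and a sharp Rellich-type inequality for the nonlinear Finsler-Laplace operator. These hold for all test functions, with no restriction on the reversibility or the anisotropy of the metric.}
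\end{abstract}

\section{Introduction and main results}

The isoperimetric inequality
\begin{equation}\label{iso-eucl}
P(E)\geq n\omega_n^{\frac1n}|E|^{\frac{n-1}{n}}
\end{equation}
for bounded sets $E\subset\R^n$ stands behind a large family of sharp functional inequalities; here $\omega_n$ is the volume of the unit ball. Through symmetrization, it reduces to radial functions the Sobolev inequality
\begin{equation}\label{sob-eucl}
\|\nabla u\|_{p}\geq {\sf S}_{n,p}\|u\|_{\frac{np}{n-p}},\qquad 1<p<n,
\end{equation}
and, when $n\geq5$, the {\it second-order Sobolev} and {\it Rellich inequalities}
\begin{equation}\label{second-eucl}
\int_{\R^n}(\Delta u)^2\dd x\geq {\sf T}_n\|u\|^2_{\frac{2n}{n-4}},\qquad
\int_{\R^n}(\Delta u)^2\dd x\geq\frac{n^2(n-4)^2}{16}\int_{\R^n}\frac{u^2}{|x|^4}\dd x,
\end{equation}
where $u\in C_0^\infty(\R^n)$. The number ${\sf S}_{n,p}$ is the Aubin-Talenti constant, ${\sf T}_n=\pi^2n(n-4)(n^2-4)(\Gamma(n/2)/\Gamma(n))^{4/n}$, and all these constants are sharp; see \cite{Tal1,Lieb}.

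The {\it Cartan-Hadamard conjecture} asserts that (\ref{iso-eucl}) remains true on complete, simply connected Riemannian manifolds of non-positive curvature. The dimensions $2$, $3$ and $4$ are due to Weil \cite{Weil}, Kleiner \cite{Kleiner} and Croke \cite{Croke}. In 2026, Chen, Ghomi and Wang \cite{CGW} reached dimension $9$, and proofs in every dimension appeared in the preprints \cite{OpenAI,ADNR}.

Much less is known on {\it Finsler-Hadamard manifolds}, that is, forward complete, simply connected Finsler manifolds of non-positive flag curvature. On a Minkowski space the sharp inequality is Wulff's theorem \cite{Gromov,BM}. Under non-negative weighted Ricci curvature, sharp isoperimetric and Sobolev inequalities were obtained by Manini \cite{Manini} and Krist\'aly \cite{K26}. On the non-positive side, the Funk space shows that the flag curvature alone guarantees no Sobolev inequality \cite{KLZ,K26}. One therefore assumes that the mean covariation ${\bf S}$ (the $S$-curvature) vanishes, as it does on every Berwald space. In this setting, Krist\'aly and Repov\v s \cite{KR} proved sharp Rellich inequalities, extended to irreversible metrics in \cite{YZS}. Since the Finsler-Laplace operator $\Lap$ is nonlinear, those results are confined to functions of zero {\it Green-deflection}, for which a certain Green identity happens to hold. To our knowledge, the Euclidean constants in (\ref{iso-eucl}), (\ref{sob-eucl}) and the first inequality of (\ref{second-eucl}) have not been available on Finsler-Hadamard manifolds outside the Riemannian and the flat cases.

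Our aim is to obtain these constants. Two features of the argument deserve mention:
\begin{itemize}
\item The Riemannian proofs rest on the inner product, through angles of chords or conformal maps to spheres, whereas a Finslerian statement must contain Wulff's theorem for every norm. We use the Riemannian theorem only on those de Rham factors of a Berwald space where the norm is forced to be isotropic. The remaining anisotropy is treated by transport on a solvable Lie group. For surfaces, the condition ${\bf S}=0$ turns out to give an exact Gauss-Bonnet formula.
\item The isoperimetric inequality allows us to handle $\Lap$ through level sets. No symmetry of $\Lap$ is then needed, and the Green-deflection plays no role.
\end{itemize}

Let $(M,F)$ be an $n$-dimensional Finsler manifold, $n\geq2$, not necessarily reversible. We write $\dd V_F$ for the Busemann-Hausdorff measure, $|E|$ for the volume of a set, $P_F(E)$ for its perimeter, and $B^+(x_0,r)$ for forward metric balls; see \S\ref{sect-2}. For a fixed $x_0\in M$, let
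$$d(x)=d_F(x_0,x)\qquad\text{and}\qquad d_{\rm v}(x)=\left(\omega_n^{-1}|B^+(x_0,d(x))|\right)^{\frac1n}.$$
Thus $d_{\rm v}$ is the volume radius, and $d_{\rm v}=d$ on Minkowski spaces. The next two statements follow from Theorems \ref{main-1}, \ref{main-2} and \ref{main-3}.

\begin{theorem}\label{intro-1}
Let $(M,F)$ be an $n$-dimensional Finsler-Hadamard manifold. Assume that it is of Berwald type, or that $n=2$ and ${\bf S}=0$. Then every bounded set $E$ of finite perimeter and positive volume satisfies
$$P_F(E)\geq n\omega_n^{\frac1n}|E|^{\frac{n-1}{n}}.$$
Equality holds if and only if $E$ is, up to a null set, a forward metric ball on which the flag curvature vanishes.
\end{theorem}

\begin{theorem}\label{intro-2}
Let $(M,F)$ be as in Theorem {\rm\ref{intro-1}}, and let $u\in C_0^\infty(M)$.
\begin{itemize}
\item[{\rm(a)}] If $1<p<n$, then $\|F^*(x,Du)\|_p\geq{\sf S}_{n,p}\|u\|_{\frac{np}{n-p}}$.
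\item[{\rm(b)}] If $n\geq5$, then
$$\int_M(\Lap u)^2\dd V_F\geq{\sf T}_n\left(\int_M|u|^{\frac{2n}{n-4}}\dd V_F\right)^{\frac{n-4}{n}}.$$
\item[{\rm(c)}] If $n\geq5$, then
$$\int_M(\Lap u)^2\dd V_F\geq\frac{n^2(n-4)^2}{16}\int_M\frac{u^2}{d_{\rm v}(x)^4}\dd V_F.$$
\end{itemize}
All three constants are sharp on every such manifold.
\end{theorem}

\begin{remark}\rm
(i) By Ivanov and Lytchak \cite{IL}, the Finsler metrics of non-positive curvature in the sense of Busemann are exactly the Berwald metrics of non-positive flag curvature. So Theorem \ref{intro-1} settles the Cartan-Hadamard problem for Busemann convex Finsler manifolds.

(ii) The Riemannian theorem enters only through the non-symmetric irreducible de Rham factors. The recent preprints quoted above are needed only when such a factor has dimension at least $5$.

(iii) We do not obtain the sharp constant for non-Berwald metrics with ${\bf S}=0$ in dimensions $n\geq3$. For reversible metrics of this kind we prove all the above inequalities with smaller constants, independent of the manifold; see Proposition \ref{prop-rough}.
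\end{remark}

Section \ref{sect-2} collects the background material. The proofs occupy Section \ref{sect-3}, and Section \ref{sect-4} contains further consequences and open questions.

\section{Preliminaries}\label{sect-2}

We follow \cite{BCS,Shen}. A {\it Finsler metric} $F:TM\to[0,\infty)$ is positively $1$-homogeneous and smooth off the zero section, with $[\frac12F^2]_{y^iy^j}$ positive definite. Its {\it reverse} is $\overleftarrow F(x,y)=F(x,-y)$, and its polar transform is $F^*(x,\xi)=\max\{\xi(y):F(x,y)\leq1\}$. The {\it Busemann-Hausdorff measure} $\dd V_F=\sigma_F\,\dd x$ gives each unit tangent ball the volume $\omega_n$. With the Legendre transform $J^*$, one sets $\Grad u=J^*(x,Du)$ and $\Lap u=\dv(\Grad u)$. If $u\in C_0^\infty(M)$, then $\Grad u$ is Lipschitz, $\Lap u$ is bounded, and for all Lipschitz functions $v$,
\begin{equation}\label{green}
\int_Mv\Lap u\,\dd V_F=-\int_MDv(\Grad u)\,\dd V_F.
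\end{equation}

Let $\ddot x^i+2G^i(x,\dot x)=0$ be the geodesic equation, and put
$$N^i_j=\partial_{y^j}G^i,\qquad \delta_j=\partial_{x^j}-N^i_j\partial_{y^i},\qquad\delta y^i=\dd y^i+N^i_j\dd x^j.$$
If $R_y=(R^i_k)$ denotes the Riemann curvature operator, then
\begin{equation}\label{structure}
\delta_jF=0,\qquad y^j[\delta_j,\delta_k]=R^i_k\partial_{y^i},\qquad{\bf S}=N^i_i-y^i\partial_{x^i}\ln\sigma_F.
\end{equation}
The operator $R_y$ is self-adjoint for the fundamental tensor $g^y$, and the flag curvature satisfies ${\bf K}\leq0$ precisely when its eigenvalues are non-positive. On a surface, $R_yw\equiv{\bf K}(y)F(y)^2w$ modulo $y$.

On a Finsler-Hadamard manifold each $\exp_x$ is a $C^1$ diffeomorphism, and $B^+(x,r)=\exp_x\{F<r\}$. If moreover ${\bf S}=0$, then $\exp_x$ does not decrease volumes \cite{WX}, and
\begin{equation}\label{local}
d(x)\Lap d(x)\to n-1,\qquad d_{\rm v}(x)/d(x)\to1\qquad\text{as }x\to x_0.
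\end{equation}

Now let $(M,g)$ be Riemannian. Let $W=(W_x)_{x\in M}$ be a continuous field of convex bodies $W_x\subset T_xM$ containing $0$ in their interiors, and let $h_W(\xi)=\max_{y\in W_x}\xi(y)$. The {\it $W$-perimeter} of a bounded (relatively compact) set $E$ is
$$P_W(E)=\sup\left\{\int_E\dv X:\ X\in C_0^1(TM),\ X(x)\in W_x\right\}.$$
When it is finite, it equals $\int_{\partial^*E}h_W(\nu)\,\dd A$, where $\partial^*E$ is the reduced boundary and $\nu$ the outer unit conormal. We write $P$ for the Riemannian perimeter. The {\it Finslerian perimeter} $P_F$ corresponds to $W=\{F\leq1\}$ and any $g$ with volume form $\dd V_F$.

We use the following standard facts \cite{AFP,BCF}. The functional $P_W$ is lower semicontinuous under convergence in measure. By Reshetnyak's theorem, each bounded set $E$ of finite perimeter is a limit in measure of compact smooth domains $E_i$ with $P_W(E_i)\to P_W(E)$. Finally, on a product $N\times Y$, write $\nu=(\nu_N,\nu_Y)$ and $E^x=\{z\in Y:(x,z)\in E\}$. Then almost every slice has finite perimeter, and for bounded Borel functions $\phi$,
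\begin{equation}\label{slicing}
\int_{\partial^*E}\phi\,|\nu_Y|\,\dd A=\int_N\int_{\partial^*E^x}\phi(x,z)\,\dd A(z)\,\dd x.
\end{equation}

We call $W$ {\it parallel} if it is invariant under parallel transport; then $|W|$ denotes the common volume of the bodies $W_x$. A Finsler metric is of {\it Berwald type} if the $G^i$ are quadratic in $y$.

\begin{theorem}\label{thm-structure}
{\rm(a) (Szab\'o \cite{Szabo})} A Berwald metric has the same connection as some Riemannian metric $g$, and its field of unit balls is parallel for $g$.

{\rm(b) (de Rham, Berger, Simons; see \cite[Chapter 10]{Besse})} A Riemannian Cartan-Hadamard manifold splits as $\R^{k_0}\times M_s\times Y_1\times\dots\times Y_l$. Here $M_s$ is a point or a symmetric space of non-compact type, and each $Y_j$ is irreducible and non-symmetric. The holonomy group is the product of those of the factors, and that of $Y_j$ is transitive on the unit sphere.
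\end{theorem}

\begin{theorem}\label{thm-riem}
{\rm(\cite[Theorems 1.1 and 1.2]{OpenAI}; see also \cite{ADNR,CGW,Croke,Kleiner,Weil})} On a Riemannian Cartan-Hadamard manifold of dimension $k\geq2$, every bounded set $A$ of finite perimeter satisfies $P(A)\geq k\omega_k^{1/k}|A|^{(k-1)/k}$. If $|A|>0$ and equality holds, then $A$ is, up to a null set, a geodesic ball on which the metric is flat.
\end{theorem}

\section{Main results}\label{sect-3}

We begin with solvable Lie groups. The following lemma adapts Gromov's use of the Knothe map \cite{Gromov}; for unimodular groups it is related to McCrudden's Brunn-Minkowski inequality \cite{McC}. Given a left-invariant Riemannian metric, let $\chi(y)=-\operatorname{tr}\operatorname{ad}y$. This is the constant divergence of the left-invariant vector field $y$.

\begin{lemma}\label{lem-solv}
Let $G$ be a simply connected solvable Lie group of dimension $n\geq2$ with a left-invariant Riemannian metric. Let $W$ be a left-invariant field of convex bodies, identified with its value in the Lie algebra. If $E\subset G$ is bounded, of finite perimeter and positive volume, then $a:=P_W(E)/|E|\geq\max_W\chi$ and
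\begin{equation}\label{solv}
\int_W\frac{\dd y}{(a-\chi(y))^n}\leq\frac{|E|}{n^n}.
\end{equation}
In particular, if $\chi$ vanishes at the barycenter of $W$, then $P_W(E)\geq n|W|^{1/n}|E|^{(n-1)/n}$, and this inequality is strict unless $\chi=0$.
\end{lemma}

{\it Proof.} Choose an orthonormal basis $e_1,\dots,e_n$ of the Lie algebra such that each $\mathfrak g_j=\operatorname{span}(e_j,\dots,e_n)$ is a subalgebra having $\mathfrak g_{j+1}$ as an ideal. The map $x\mapsto\exp(x_1e_1)\cdots\exp(x_ne_n)$ is a diffeomorphism from $\R^n$ onto $G$ \cite[\S3.18]{Var}. Right multiplication by $\exp(te_j)$ fixes $x_1,\dots,x_{j-1}$ and adds $t$ to $x_j$. Hence
\begin{equation}\label{triangular}
e_j=\partial_j+\sum_{i>j}a_{ij}(x)\partial_i,
\end{equation}
and the Riemannian volume is the Lebesgue measure $\dd x$.

Let $f$ be a positive probability density in the Schwartz class of $\R^n$. Let $\mu\in C^\infty(\R^n)$ be a probability density with $\{\mu>0\}=\operatorname{int}W$. The Knothe map $T:\R^n\to\operatorname{int}W$ is obtained by matching the successive conditional distribution functions of $f$ and $\mu$. It is smooth by the implicit function theorem, and it sends $f\,\dd x$ to $\mu\,\dd y$. Its component $T_j$ depends only on $x_1,\dots,x_j$, and
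$$\partial_jT_j>0,\qquad\prod_j\partial_jT_j=f/\mu(T).$$
The vector field $Z=\sum_jT_je_j$ takes values in $W$. By (\ref{triangular}) and the arithmetic-geometric mean inequality,
$$\dv Z=\sum_j\partial_jT_j+\chi(T)\geq nf^{\frac1n}\mu(T)^{-\frac1n}+\chi(T).$$
Put $V=|E|$ and $\psi=\min\{\mu^{-1/n},L\}$, where $L>0$. Then
$$P_W(E)\geq\int_E\left(nf^{\frac1n}\psi(T)+\chi(T)\right)\dd x.$$
Let $f\to V^{-1}{\bf 1}_E$ in $L^1$. Both $f^{1/n}{\bf 1}_E-V^{(n-1)/n}f$ and ${\bf 1}_E-Vf$ tend to zero in $L^1$, while $\psi$ and $\chi$ are bounded on $W$. So the right-hand side converges to $nV^{(n-1)/n}\int_W\psi\mu+V\int_W\chi\mu$. Letting $L\to\infty$ gives
\begin{equation}\label{mu-ineq}
\int_W(a-\chi)\mu\,\dd y\geq nV^{-\frac1n}\int_W\mu^{\frac{n-1}n}\dd y.
\end{equation}
By approximation in $L^1$, this holds for every probability density $\mu$ on $W$. Concentrating $\mu$ shows that $a\geq\max_W\chi$.

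For $a'>a$, inequality (\ref{mu-ineq}) also holds with $a'$ in place of $a$. Take $\mu=I^{-1}(a'-\chi)^{-n}$, where $I=\int_W(a'-\chi)^{-n}$. After cancelling $\int_W(a'-\chi)^{1-n}$ we get $I\leq V/n^n$, and (\ref{solv}) follows as $a'\downarrow a$. The last assertion is Jensen's inequality for the strictly convex function $t\mapsto(a-t)^{-n}$. \hfill$\square$\\

Next we replace a curved factor by a Euclidean one. Let $N$ and $Y$ be Riemannian Cartan-Hadamard manifolds, where $k=\dim Y\geq2$ and $N$ may be a point. Let $W$ be a parallel field on $N\times Y$ which is invariant under all orthogonal transformations of the component $TY$. By convexity,
\begin{equation}\label{W-form}
W_{(x,z)}=\{(a,b)\in T_xN\times T_zY:\ a\in W'_x,\ |b|\leq\beta_x(a)\},
\end{equation}
where $W'$ and $\beta$ are parallel on $N$. The same formula defines a parallel field on $N\times\R^k$, still denoted by $W$. For $E\subset N\times Y$ put
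$$\rho_E(x)=(|E^x|/\omega_k)^{\frac1k},\qquad E^\sharp=\{(x,z)\in N\times\R^k:\ |z|<\rho_E(x)\}.$$
Clearly $|E^\sharp|=|E|$. The next proof follows the neighborhood argument of Ros \cite{Ros} for products.

\begin{lemma}\label{lem-symm}
For every bounded set $E\subset N\times Y$ of finite perimeter, $P_W(E^\sharp)\leq P_W(E)$.
\end{lemma}

{\it Proof.} For a compact subset $C$ of either product, let $C_r=\{\exp_\zeta(ry):\zeta\in C,\ y\in W_\zeta\}$. We first note that
\begin{equation}\label{mink}
P_W(C)\leq\liminf_{r\to0^+}\frac{|C_r|-|C|}{r},
\end{equation}
and that the quotient converges to $P_W(C)$ if $C$ is a smooth domain. Indeed, let $X\in C_0^1$ take values in $W$. For small $r$, the map $\zeta\mapsto\exp_\zeta(rX(\zeta))$ is a diffeomorphism which sends $C$ into $C_r$ and has Jacobian $1+r\dv X+o(r)$. This gives (\ref{mink}). If $C$ is smooth, let $\delta$ be the signed distance from $\partial C$. Taylor's formula along geodesics gives $\delta\leq rh_W(D\delta)+O(r^2)$ on $C_r\setminus C$, whence $|C_r|\leq|C|+rP_W(C)+O(r^2)$.

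Let $A\subset Y$ be compact and non-empty, and let $A(s)$ be its closed $s$-neighborhood. The coarea formula and Theorem \ref{thm-riem} give $\frac{\dd}{\dd s}|A(s)|\geq k\omega_k^{1/k}|A(s)|^{(k-1)/k}$ for a.e.\ $s>0$. Therefore
\begin{equation}\label{radius}
(|A(s)|/\omega_k)^{\frac1k}\geq(|A|/\omega_k)^{\frac1k}+s.
\end{equation}

Suppose now that $E$ is a compact smooth domain. The set
$$C=\{(x,z):E^x\neq\emptyset,\ |z|\leq\rho_E(x)\}$$
is compact, because $\rho_E$ is upper semicontinuous, and it differs from $E^\sharp$ by a null set. A point of $C_r$ has the form $(x',z')=(\exp_x(ra),z+rb)$ with $(x,z)\in C$ and $(a,b)\in W_{(x,z)}$. By (\ref{W-form}), the slice $(E_r)^{x'}$ contains the closed $r|b|$-neighborhood of $E^x$. So (\ref{radius}) yields
$$\rho_{E_r}(x')\geq\rho_E(x)+r|b|\geq|z'|.$$
Thus $|C_r|\leq|E_r|$, and the first paragraph gives $P_W(E^\sharp)\leq P_W(E)$.

For general $E$, take smooth $E_i\to E$ with $P_W(E_i)\to P_W(E)$. Since $|E_i^\sharp\triangle E^\sharp|\leq|E_i\triangle E|$, lower semicontinuity finishes the proof. \hfill$\square$\\

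Our first main result requires neither symmetry nor smoothness of the bodies.

\begin{theorem}\label{main-1} {\rm(Isoperimetric inequality I)}
Let $(M,g)$ be a Riemannian Cartan-Hadamard manifold of dimension $n\geq2$, and let $W$ be a parallel field of convex bodies. Every bounded set $E$ of finite perimeter and positive volume satisfies
\begin{equation}\label{wulff}
P_W(E)\geq n|W|^{\frac1n}|E|^{\frac{n-1}n}.
\end{equation}
If $W$ is the field of unit balls of a Finsler metric, then equality holds if and only if $E$ coincides, up to a null set, with a set $\exp_o(RW_o)$ on which $g$ is flat.
\end{theorem}

{\it Proof.} If $g$ is flat on $\exp_o(RW_o)$, then $\exp_o$ is an isometry on $RW_o$ which carries the constant field $W_o$ to $W$. So these sets give equality. We prove the other assertions by induction on the number $l$ in Theorem \ref{thm-structure}(b).

{\it Step 1: the case $l=0$.} Here $M=\R^{k_0}\times M_s$ is a symmetric space. Each transvection acts along its axis by parallel transport, so it preserves $W$. The group generated by the transvections is $\R^{k_0}\times\operatorname{Isom}_0(M_s)$. By the Iwasawa decomposition, it contains a simply connected solvable subgroup $G$ acting simply transitively on $M$, and $G$ is not unimodular unless $M_s$ is a point. We identify $M$ with $G$, so that $W$ is left-invariant.

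The barycenters of the bodies $W_x$ form a vector field which is left-invariant and parallel, hence divergence-free. Thus $\chi$ vanishes at the barycenter, and Lemma \ref{lem-solv} gives (\ref{wulff}). The inequality is strict unless $M=\R^n$. In that case, equality forces $E$ to be a translate of a dilate of $W$, by the uniqueness part of Wulff's theorem \cite{BM}.

{\it Step 2: the inequality for $l\geq1$.} Write $M=N\times Y$ with $Y=Y_l$ and $k=\dim Y$. The holonomy group of $Y$ is transitive on spheres and acts trivially on $TN$, so $W$ has the form (\ref{W-form}). The manifold $N\times\R^k$ has only $l-1$ non-symmetric factors. Hence (\ref{wulff}) follows from Lemma \ref{lem-symm} and the induction hypothesis.

{\it Step 3: the slices of an extremal set.} Let $W$ come from a Finsler metric, and let $E$ give equality. If $N$ is a point, Theorem \ref{thm-riem} applies directly, so assume that $\dim N\geq1$. The set $E^\sharp$ also gives equality, and it is $O(k)$-invariant. By induction it is, up to a null set, a flat region $\exp_{(x_0,0)}(RW)$. Consequently $P_W(E)=n|E|/R$, and $U=\exp_{x_0}(R\operatorname{int}W'_{x_0})\subset N$ is flat.

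In normal coordinates at $x_0$, the set $U$ is convex and Euclidean, and $W'_x$ and $\beta_x=\beta$ are independent of $x\in\overline U$. Almost everywhere, $\rho_E$ equals the function $\rho$ defined by $\rho(x)=R\beta(x/R)$ on $U$ and $\rho=0$ elsewhere. Since $\partial W$ is smooth, $\rho$ is smooth and positive on $U$.

Let $Z(x)=x/R$. At a point of $\partial^*E\subset\overline U\times Y$, choose a unit vector $e\in TY$ with $\nu_Y(e)=|\nu_Y|$. Since $(Z,\rho e/R)\in W$, we have
\begin{equation}\label{calib}
h_W(\nu)\geq\nu_N(Z)+\frac\rho R|\nu_Y|.
\end{equation}
Integrate this, using the divergence theorem, (\ref{slicing}) and Theorem \ref{thm-riem}:
$$\frac nR|E|=P_W(E)\geq\frac{n-k}R|E|+\frac1R\int_U\rho\,P(E^x)\,\dd x\geq\frac{n-k}R|E|+\frac kR\int_U\omega_k\rho^k\dd x=\frac nR|E|.$$
Equality must hold throughout, which has two consequences. First, for a.e.\ $x\in U$ the slice $E^x$ is a flat geodesic ball of radius $\rho(x)$; call its center $c(x)$. Second, (\ref{calib}) is an equality a.e. Over $U$, this says that $\nu$ is an outer conormal of $W$ at the point $(Z,\rho e/R)$, where $\partial W$ is the smooth hypersurface $|b|=\beta(a)$. Hence
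\begin{equation}\label{normal}
\nu_N=-|\nu_Y|\,D\rho\qquad\text{a.e.\ on }\partial^*E\cap(U\times Y).
\end{equation}

{\it Step 4: the slices are concentric.} For $o\in Y$ define
$$q(x)=\int_{E^x}\exp_o^{-1}z\,\dd z,\qquad\tilde q(x)=\int_{\partial^*E^x}\exp_o^{-1}z\,\dd A(z).$$
If $X$ is a smooth vector field compactly supported in $U$, then (\ref{normal}) and (\ref{slicing}) give
$$\int_Uq\dv X\,\dd x=\int_{\partial^*E}(\exp_o^{-1}z)\,\nu_N(X)\,\dd A=-\int_UD\rho(X)\,\tilde q\,\dd x.$$
Thus $q$ has a locally Lipschitz representative, with $Dq=\tilde q\otimes D\rho$.

For fixed $x$, the vectors $-q(x)$ and $-\tilde q(x)$ are the gradients at $o$ of the functions
$$\frac12\int_{E^x}d_Y(\cdot,z)^2\dd z\qquad\text{and}\qquad\frac12\int_{\partial^*E^x}d_Y(\cdot,z)^2\dd A(z).$$
Both gradients vanish at $c(x)$, because $E^x$ is a flat ball. The Hessian of $\frac12d_Y(\cdot,z)^2$ is at least $g$, and it is bounded above on bounded sets. Therefore, for a.e.\ $x\in U$,
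\begin{equation}\label{moment}
|q(x)|\geq|E^x|\,d_Y(o,c(x)),\qquad|\tilde q(x)|\leq C\,P(E^x)\,d_Y(o,c(x)),
\end{equation}
with $C$ independent of $x$. It follows that $|Dq|\leq Ck\rho^{-1}|D\rho|\,|q|$ a.e.\ in $U$.

Pick a Lebesgue point $x_1\in U$ of the map $x\mapsto{\bf 1}_{E^x}\in L^1(Y)$ at which the slice is a flat ball, and choose $o=c(x_1)$. Then the Lipschitz representative of $q$ vanishes at $x_1$. Gronwall's lemma gives $q=0$ on the convex set $U$, and (\ref{moment}) gives $c(x)=o$ a.e. So, up to a null set,
$$E=\{(x,z):x\in U,\ d_Y(o,z)<\rho(x)\}=\exp_{(x_0,o)}(R\operatorname{int}W).$$
The metric is flat on this set, since $U$ and the slices are flat. \hfill$\square$\\

We now turn to surfaces, where no Berwald assumption is made. Let $D$ be a compact smooth domain in an oriented Finsler surface. Its {\it Finslerian normal} is $\nn=J^*(\nu)/F^*(\nu)$. We extend $\nn$ near $\partial D$ as the velocity field of the geodesics it generates, and we set
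$$H=\dv\nn,\qquad\dd P=F^*(\nu)\,\dd A=(\iota_{\nn}\dd V_F)|_{\partial D}.$$
Under a smooth deformation of $D$, the perimeter is at least the flux of $\nn$, with equality at $D$. The two have the same first variation. So the first variation of $P_F$ along a vector field $X$ is $\int_{\partial D}H\nu(X)\,\dd A$.

The Gauss-Bonnet formula of Bao and Chern \cite{BC} measures angles with the fundamental tensor. Here we measure them by Busemann-Hausdorff area instead. The first assertion below is known from \cite{CMS}.

\begin{lemma}\label{lem-GB}
On an oriented Finsler surface with ${\bf S}=0$, the flag curvature depends only on the base point. For every smooth closed disc $D$,
$$\int_{\partial D}H\,\dd P+\int_D{\bf K}\,\dd V_F=2\pi.$$
\end{lemma}

{\it Proof.} Use local coordinates with $\dd V_F=\dd x^1\wedge\dd x^2$. By (\ref{structure}) we have $N^i_i=0$, and therefore
\begin{equation}\label{divfree}
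\partial_{y^i}N^i_j=\partial_{y^j}N^i_i=0.
\end{equation}
On the circle bundle $\varpi:SM=\{F=1\}\to M$ consider the globally defined form
$$\theta=y^1\delta y^2-y^2\delta y^1.$$
Its integral over a fiber is twice the area of the unit ball, namely $2\pi$.

The local flow of $\delta_j$ maps tangent planes to tangent planes, preserves $F$ and commutes with dilations. By (\ref{divfree}) it also preserves their area forms. Hence it preserves the restriction of $\theta$ to the fibers of $SM$. Since $\theta(\delta_j)=0$, Cartan's formula shows that $\dd\theta(\delta_j,\cdot)$ vanishes on vertical vectors. On horizontal vectors, (\ref{structure}) gives
$$\dd\theta(y^j\delta_j,w^k\delta_k)=-y^jw^k\theta([\delta_j,\delta_k])=-\det(y,R_yw)=-{\bf K}(y)\det(y,w).$$
Thus $\dd\theta=-{\bf K}\,\varpi^*\dd V_F$. As this form is closed, ${\bf K}$ is constant on the fibers.

Write ${\bf K}\,\dd V_F=\dd\alpha$ on $D$. Then $\theta+\varpi^*\alpha$ is closed. Since $\nn$ points outward, the loop $\nn|_{\partial D}$ is homotopic to a fiber in $\varpi^{-1}(D)$. Consequently
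$$\int_{\partial D}\nn^*\theta+\int_D{\bf K}\,\dd V_F=2\pi.$$
Finally, let $Q^i_j=\partial_j\nn^i+N^i_j(\nn)$. We have $Q\nn=0$ by the geodesic equation, and $\operatorname{tr}Q=H$. Hence
$$\nn^*\theta(w)=\det(\nn,Qw)=\operatorname{tr}Q\,\det(\nn,w)-\det(Q\nn,w)=H\det(\nn,w).$$
That is, $\nn^*\theta=H\,\dd P$ on $\partial D$. \hfill$\square$\\

The second main result extends the inequalities of Weil and Bol. As in Kleiner's work \cite{Kleiner}, we apply the curvature formula to a minimizing set.

\begin{theorem}\label{main-2} {\rm(Isoperimetric inequality II)}
Let $F$ be a Finsler metric on a surface $M$ diffeomorphic to $\R^2$, with ${\bf S}=0$ and ${\bf K}\leq c\leq0$. Every bounded set $E$ of finite perimeter satisfies
\begin{equation}\label{bol}
P_F(E)^2\geq4\pi|E|+|c|\,|E|^2.
\end{equation}
If $F$ is forward complete and $|E|>0$, then equality holds if and only if $E$ is, up to a null set, a forward metric ball on which ${\bf K}=c$.
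\end{theorem}

{\it Proof.} Let $\Phi(t)=(4\pi t+|c|t^2)^{1/2}$. This function is concave and increasing, and $\Phi\Phi'=2\pi+|c|t$.

Suppose first that $\Omega$ is a non-empty compact smooth domain, possibly disconnected, with $H\leq\Phi'(|\Omega|)$ on $\partial\Omega$. Its outermost boundary curves enclose disjoint discs $D_i$ which cover $\Omega$. Lemma \ref{lem-GB} gives
\begin{equation}\label{chain}
\Phi'(|\Omega|)P_F(\Omega)\geq\sum_i\int_{\partial D_i}H\,\dd P\geq2\pi-\int_\Omega{\bf K}\,\dd V_F\geq2\pi+|c|\,|\Omega|.
\end{equation}
Thus $P_F(\Omega)\geq\Phi(|\Omega|)$ for such domains.

Identify $M$ with $\R^2$, let $B_t$ be the closed Euclidean disc of radius $t$ about the origin, and choose $L$ with $E\subset B_L$. Fix $\varepsilon>0$ and put $\Phi_\varepsilon(t)=\Phi(t+\varepsilon)-\Phi(\varepsilon)\leq\Phi(t)$. Let $\psi\geq0$ be smooth, equal to $0$ on $B_L$ and to a large constant $\Lambda$ outside $B_{L+1}$. By the direct method, the functional
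$$\mathcal J(\Omega)=P_F(\Omega)-\Phi_\varepsilon(|\Omega|)+\int_\Omega\psi\,\dd V_F$$
has a minimizer $\Omega$ among the subsets of $B_{L+2}$.

The Finslerian normals of the circles $\partial B_t$ form a smooth vector field away from the origin. Let $C$ bound the absolute value of its divergence on $B_{L+2}\setminus B_{L+1}$. For a.e.\ $t\in(L+1,L+2)$, the divergence theorem on $\Omega\setminus B_t$ gives $P_F(\Omega\cap B_t)\leq P_F(\Omega)+C|\Omega\setminus B_t|$. Hence
$$\mathcal J(\Omega\cap B_t)\leq\mathcal J(\Omega)+(C+\Phi'(\varepsilon)-\Lambda)|\Omega\setminus B_t|.$$
Taking $\Lambda>C+\Phi'(\varepsilon)$ forces $\Omega\subset B_{L+1}$ up to a null set.

It follows that $P_F(\Omega)\leq P_F(\Omega')+C'|\Omega\triangle\Omega'|$ for all local perturbations $\Omega'$ of $\Omega$. In the plane, such an almost minimizer of a smooth uniformly elliptic perimeter has $C^1$ boundary, with no singular points \cite{SSA,Bom,DPM}. Locally the boundary is then a graph solving a regular second-order Euler-Lagrange equation, so it is smooth. If $|\Omega|>0$, this equation reads
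$$H=\Phi'(|\Omega|+\varepsilon)-\psi\leq\Phi'(|\Omega|),$$
and (\ref{chain}) gives $\mathcal J(\Omega)\geq0$. If $|\Omega|=0$, then $\mathcal J(\Omega)=0$. In both cases $\mathcal J(E)\geq0$, that is, $P_F(E)\geq\Phi_\varepsilon(|E|)$. Letting $\varepsilon\to0$ proves (\ref{bol}).

For the equality case, let ${\bf s}$ solve ${\bf s}''+c{\bf s}=0$ with ${\bf s}(0)=0$ and ${\bf s}'(0)=1$. Since $N^i_i=0$ in the coordinates of Lemma \ref{lem-GB}, each Jacobi field $J$ along a unit speed geodesic $\gamma$ gives a solution $j=\dd V_F(\dot\gamma,J)$ of
\begin{equation}\label{jacobi}
j''+{\bf K}j=0.
\end{equation}
So a ball $B^+(o,R)$ on which ${\bf K}=c$ has perimeter $2\pi{\bf s}(R)$ and area $2\pi\int_0^R{\bf s}$. Such a ball gives equality.

Conversely, let $E$ give equality. Then $E$ minimizes $P_F(\cdot)-\Phi(|\cdot|)$ among bounded sets. As above, it may be taken to be a compact smooth domain, with $H=\Phi'(|E|)$. Equality in (\ref{chain}) shows that ${\bf K}=c$ on $E$. Define $R$ by $|E|=2\pi\int_0^R{\bf s}$. Then $P_F(E)=2\pi{\bf s}(R)$ and $H={\bf s}'(R)/{\bf s}(R)$.

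A shortest geodesic from a point of $E$ to $\partial E$ stays in $E$ and arrives with velocity $\nn$. Follow these geodesics backward from $\partial E$ for a time $t$. By (\ref{jacobi}), the Jacobian with respect to $\dd P\,\dd t$ is ${\bf s}(R-t)/{\bf s}(R)$. If $r_0=\max_Ed_F(\cdot,\partial E)$ were smaller than $R$, we would get
$$|E|\leq2\pi\int_0^{r_0}{\bf s}(R-t)\,\dd t<|E|.$$
Hence $E$ contains a ball $B^+(o,R)$. This ball has area $|E|$, which proves the claim. \hfill$\square$\\

For the whole class considered in \cite{KR} we have the following non-sharp estimate. It belongs to the integral-geometric tradition of \cite{Croke}, but unlike the Finslerian bounds in \cite{YZ}, it involves no uniformity constant.

\begin{proposition}\label{prop-rough}
On a reversible Finsler-Hadamard manifold with ${\bf S}=0$, every bounded set $E$ of finite perimeter satisfies
$$P_F(E)\geq\kappa_n\,n\omega_n^{\frac1n}|E|^{\frac{n-1}n},\qquad\kappa_n=2(n+1)^{-\frac{n+1}n}.$$
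\end{proposition}

{\it Proof.} We may assume that $E$ is smooth. By (\ref{structure}), the geodesic flow preserves the measure $\sigma_F^2\,\dd x\,\dd y$ on $TM$. The vectors with $x\in E$ and $F(x,y)\leq1$ have total measure $\omega_n|E|$.

Those whose geodesics leave $E$ by time $r$ have measure at most $r$ times the outward flux through $\partial E$. By reversibility, this is at most $\frac r2\omega_nP_F(E)$. Those with $\exp_x(ry)\in E$ have measure at most $r^{-n}|E|^2$, since $\exp_x$ does not decrease volumes. Thus
$$\omega_n|E|\leq\frac r2\omega_nP_F(E)+r^{-n}|E|^2.$$
Now choose $r^n=(n+1)|E|/\omega_n$. \hfill$\square$\\

It remains to pass from sets to functions. For a function $v$ on $M$, let $v^*$ be the decreasing rearrangement of $|v|$ on $(0,\infty)$, and put $v^\star(x)=v^*(\omega_n|x|^n)$ for $x\in\R^n$. We use Talenti's method \cite{Tal1,Tal2}, which was adapted to Minkowski spaces in \cite{AFTL}. As in \cite{K26}, the positive and negative parts of a function are treated with opposite metrics.

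\begin{theorem}\label{main-3} {\rm(Comparison principle)}
Let $(M,F)$ be a non-compact Finsler manifold and $\kappa>0$. Assume that both $P_F(E)$ and $P_{\overleftarrow F}(E)$ are at least $\kappa\,n\omega_n^{1/n}|E|^{(n-1)/n}$ for all bounded sets $E$. Let $u\in C_0^\infty(M)$.
\begin{itemize}
\item[{\rm(a)}] For $p>1$ one has $\kappa\|\nabla u^\star\|_p\leq\|F^*(x,Du)\|_p$.
\item[{\rm(b)}] If $n\geq3$, then $\kappa^2u^\star\leq w$, where $w$ is the solution of $-\Delta w=(\Lap u)^\star$ on $\R^n$ which vanishes at infinity.
\end{itemize}
\end{theorem}

{\it Proof.} Put
$$I(s)=n\omega_n^{\frac1n}s^{\frac{n-1}n},\qquad m(t)=|\{|u|>t\}|,\qquad e_p(t)=\int_{\{|u|>t\}}F^*(x,Du)^p\,\dd V_F.$$
By the coarea formula and the subadditivity of $I$, for a.e.\ $t\in(0,\max|u|)$,
$$-e_1'(t)=P_{\overleftarrow F}(\{u>t\})+P_F(\{u<-t\})\geq\kappa I(m(t)).$$
H\"older's inequality on $\{t<|u|\leq t+h\}$, followed by $h\to0$, gives
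\begin{equation}\label{level}
\kappa^pI(m)^p\leq(-e_p')(-m')^{p-1}.
\end{equation}
Since $F^*(x,Du)$ is bounded, we also have $\kappa I(m)\leq-Cm'$, so $u^\star$ is Lipschitz. Therefore
$$\|\nabla u^\star\|_p^p=\int_0^{\max|u|}I(m)^p(-m')^{1-p}\,\dd t,$$
and (a) follows by integrating (\ref{level}).

For (b), set $f=\Lap u$ and take $v=\operatorname{sgn}(u)(|u|-t)_+$ in (\ref{green}). This gives $e_2(t)=-\int_Mvf\,\dd V_F$, and hence
$$-e_2'(t)\leq\int_{\{|u|>t\}}|f|\,\dd V_F\leq\int_0^{m(t)}f^*(s)\,\dd s.$$
Insert this into (\ref{level}) with $p=2$ and integrate. For $0<t<\max|u|$ we obtain
$$\kappa^2t\leq\Psi(m(t)),\qquad\text{where}\quad\Psi(s)=\int_s^\infty I(\tau)^{-2}\int_0^\tau f^*(\sigma)\,\dd\sigma\,\dd\tau.$$
Thus $\kappa^2u^*\leq\Psi$. Since $w(x)=\Psi(\omega_n|x|^n)$, this is (b). \hfill$\square$\\

{\it Proof of Theorem \ref{intro-1}.} For surfaces with ${\bf S}=0$, take $c=0$ in Theorem \ref{main-2}. In the Berwald case, let $g$ be given by Theorem \ref{thm-structure}(a). The metrics $F$ and $g$ have the same geodesics and the same operators $R_y$. Hence $g$ is complete and has non-positive sectional curvature, and it is flat exactly where ${\bf K}$ vanishes. The field $W=\{F\leq1\}$ is parallel. After multiplying $g$ by a constant we have $|W|=\omega_n$, and then $\dd V_F=\dd V_g$. Theorem \ref{main-1} now applies. \hfill$\square$\\

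{\it Proof of Theorem \ref{intro-2}.} The inequalities in Theorems \ref{main-1} and \ref{main-2} apply equally to $\overleftarrow F$, so Theorem \ref{main-3} holds with $\kappa=1$. Part (a) then follows from (\ref{sob-eucl}).

Let $n\geq5$. The function $w$ is the Newtonian potential of a bounded function with compact support. It therefore lies in the completion of $C_0^\infty(\R^n)$ for the norm $\|\Delta\cdot\|_2$, and (\ref{second-eucl}) applies to it. Since $\|\Delta w\|_2=\|\Lap u\|_2$ and $u^\star\leq w$, we get (b). The function $d_{\rm v}^{-4}$ is equimeasurable with $|x|^{-4}$, so the Hardy-Littlewood inequality gives
$$\int_M\frac{u^2}{d_{\rm v}^4}\dd V_F\leq\int_{\R^n}\frac{(u^\star)^2}{|x|^4}\dd x\leq\int_{\R^n}\frac{w^2}{|x|^4}\dd x.$$
This proves (c).

For sharpness, let $\phi\geq0$ be a smooth non-increasing function on $[0,\infty)$, constant near $0$ and compactly supported. The function $u_\varepsilon=-\phi(d/\varepsilon)$ belongs to $C_0^\infty(M)$. Because $\phi'\leq0$, we have
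$$F^*(x,Du_\varepsilon)=\varepsilon^{-1}|\phi'(d/\varepsilon)|,\qquad\Lap u_\varepsilon=-\varepsilon^{-2}\phi''(d/\varepsilon)-\varepsilon^{-1}\phi'(d/\varepsilon)\Lap d.$$
By (\ref{local}), as $\varepsilon\to0$ each of the three quotients for $u_\varepsilon$ converges to the Euclidean quotient for $\phi(|x|)$. The Euclidean constants are approached by such profiles. For (a) and (b), truncate the extremals $(1+r^{p/(p-1)})^{1-n/p}$ and $(1+r^2)^{2-n/2}$. For (c), take $\phi'(r)=-r^{1-n/2}\zeta(L^{-1}\ln r)$ with a fixed non-zero $0\leq\zeta\in C_0^\infty(\R)$, and let $L\to\infty$. \hfill$\square$

\section{Concluding remarks and questions}\label{sect-4}

\begin{remark}\rm [{\it Curvature remainders}]
If $W=-W$, the left-hand side of (\ref{solv}) is at least $\int_W(a^2-\chi^2)^{-n/2}\dd y$. Jensen's inequality then gives
$$P_F(E)^2\geq n^2\omega_n^{\frac2n}|E|^{\frac{2(n-1)}n}+\lambda|E|^2,\qquad\lambda=\frac1{|W|}\int_W\chi(y)^2\,\dd y.$$
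This holds for every reversible left-invariant Finsler metric on a simply connected solvable Lie group, with no hypothesis on ${\bf K}$ or ${\bf S}$. By Lemma \ref{lem-symm} it also holds on every reversible Berwald-Hadamard manifold, with $\chi$ taken from the factor $M_s$. There $\lambda>0$ as soon as $M_s$ is not a point.
\end{remark}

\begin{remark}\rm [{\it Hausdorff area}]
Let $F$ be a reversible Berwald-Hadamard metric. The $(n-1)$-dimensional Hausdorff measure of a smooth boundary equals $P_W$, where $W_x$ is Busemann's isoperimetrix of $(T_xM,F)$; see \cite{Thompson}. This field is convex and parallel. Thus Theorem \ref{main-1} has a purely metric consequence: the isoperimetric inequality between the Hausdorff measures $\mathcal H^{n-1}$ and $\mathcal H^n$ holds on $M$ with the sharp constant of the tangent normed space.
\end{remark}

\begin{remark}\rm [{\it The Green-deflection}]
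Krist\'aly and Repov\v s \cite{KR} suggested that the sharp Rellich inequality holds on all of $C_0^\infty(M)$ only for Riemannian metrics. Theorem \ref{intro-2}(c) shows that it holds on every Minkowski space; this special case can also be read off from \cite{AFTL}. On a curved space one has $d_{\rm v}\geq d$. So our inequality has a smaller weight than the one in \cite{KR}, in exchange for admitting all test functions. By Proposition \ref{prop-rough} and Theorem \ref{main-3}, parts (b) and (c) hold on every manifold considered in \cite{KR}, again for all test functions, once the constants are multiplied by $\kappa_n^4$.
\end{remark}

\begin{remark}\rm [{\it Beyond Berwald spaces}]
Can $\kappa_n$ be replaced by $1$ in Proposition \ref{prop-rough} when $n\geq3$? A proof would need a substitute for the de Rham decomposition, since parallel transport is then nonlinear. By (\ref{divfree}), which holds in every dimension, it still preserves volume. In dimension two this property was enough.
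\end{remark}

\end{document}
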